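\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tcf}{\operatorname{tcf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\eps}{\varepsilon}

\title{Large pcf and Gaps at Uncountable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be an infinite set of regular cardinals with $|a|<\min a$, not necessarily an interval. We prove in ZFC:\\
(1) if $\kappa>|a|$, $|\pcf(a)|\ge\kappa^{+4}$ and $\lambda$ is the supremum of the first $\kappa^{+4}$ members of $\pcf(a)$, {\it then} unboundedly many $\nu<\lambda$ of cofinality $\kappa^{++}$ or $\kappa^{+3}$ satisfy $\pp_{\Gamma(\cf\nu)}(\nu)>\lambda$;\\
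(2) if $|\pcf(a)|\ge |a|^{+\omega_4}$, {\it then} a single $\lambda$ has this property for all $\kappa=|a|^{+n}$, $1\le n<\omega$.\\
So Shelah's conjecture that $\pcf(a)$ has no inaccessible accumulation point follows from the Weak Hypothesis at two consecutive cofinalities. It also follows from the revised GCH at $|a|^{+\omega}$ with ``all large cofinalities'' weakened to ``some two consecutive cofinalities above $|a|^{++}$''.
\end{abstract}

\baselineskip=17pt
\setcounter{section}{-1}
\renewcommand{\labelenumi}{(\theenumi)}

\section{Introduction}

Gitik [Gi] used short extenders to make the gap between a cardinal of cofinality $\omega$ and its power arbitrarily wide. Later he did the same at the first fixed point of the $\aleph$-function [Gi1]. In such constructions different cardinals in the gap are represented by different sequences. We are interested in how many cardinals a single small set can represent. Let $a$ be an infinite {\it progressive} set, i.e.\ a set of regular cardinals with $|a|<\min a$. The main facts known are these:
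\begin{enumerate}
\item $|\pcf(a)|\le 2^{|a|}$, and $|\pcf(a)|<|a|^{+4}$ if $a$ is an interval (Shelah [Sh]).
\item Consistently $a$ is countable and $|\pcf(a)|=\aleph_1$ (Gitik [Gi2]).
\item If the conclusion of the revised GCH theorem holds at a limit cardinal $\mu$ with $|a|<\mu\le\min a$, then $|\pcf(a)|\le\mu$ (Shelah [Sh2, Sec.~2]).
\end{enumerate}
Shelah conjectured that $\pcf(a)$ is never unbounded in a weakly inaccessible cardinal [Sh3, 1.11]. By (3), for countable $a$ this would follow from the revised GCH at $\aleph_\omega$, which is another of his conjectures [Sh3, 1.12].

Say that a singular cardinal $\nu<\lambda$ of uncountable cofinality $\sigma$ {\it overlaps} $\lambda$ if $\pp_{\Gamma(\sigma)}(\nu)>\lambda$. This means that $\tcf(\prod B/I)>\lambda$ for some set $B$ of $\sigma$ regular cardinals cofinal in $\nu$ and some $\sigma$-complete ideal $I$ on $B$ containing the bounded sets. Call $\sigma$ {\it exceptional at} $\lambda$ if the cardinals of cofinality $\sigma$ which overlap $\lambda$ are unbounded in $\lambda$. The revised GCH at $\aleph_\omega$ implies that at each $\lambda$ only finitely many $\aleph_n$'s are exceptional. The uncountable cofinality part of Shelah's Weak Hypothesis, which is (F) of [Sh1, 6.1], implies that no $\sigma$ is exceptional anywhere.

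We show that a large pcf produces overlaps of prescribed cofinality at a prescribed place.

\medskip\noindent
{\bf Theorem 1}\quad {\it Let $a$ be an infinite progressive set, let $\kappa>|a|$ be a cardinal, and suppose that $|\pcf(a)|\ge\kappa^{+4}$. Then $\kappa^{++}$ or $\kappa^{+3}$ is exceptional at the supremum of the first $\kappa^{+4}$ members of $\pcf(a)$.}
\medskip

For example, hypothesis (F) restricted to the cofinalities $\aleph_3$ and $\aleph_4$ gives $|\pcf(a)|\le\aleph_4$ for every countable $a$, whatever the continuum is. The pair of cofinalities may also be allowed to depend on $\lambda$:

\medskip\noindent
{\bf Theorem 2}\quad {\it Let $\rho$ be an infinite cardinal. Suppose that for every singular $\lambda$ there is $n$, $3\le n<\omega$, such that neither $\rho^{+n}$ nor $\rho^{+n+1}$ is exceptional at $\lambda$. Then $|\pcf(a)|<\rho^{+\omega_4}$ for every progressive $a$ of cardinality $\rho$. In particular, $\pcf(a)$ has no weakly inaccessible accumulation point.}
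\medskip

These results do not settle Shelah's conjecture in ZFC, and (F) itself can fail [Gi3]. The closest earlier theorem is (3). It gives a better bound than Theorem~2, but needs a whole final segment of cofinalities below a limit cardinal to be free of overlaps. In [Sh3, Sec.~1] Shelah also remarks, without proof, on a connection between $|\pcf(a)|\ge\aleph_2$ and overlaps by $\aleph_1$-complete ideals. We neither use nor recover that remark.

The outline of our argument is that of Shelah's proof of (1) for intervals: a chain of models and a guessing device produce a set that contradicts localization. There the points of the set are successors of singular cardinals along a club. In general $\pcf(a)$ need not contain such points. In Section~1 we define substitutes for them from the generators. In Section~2 we guess these points, adapting the stabilization idea from Shelah's proof of club guessing [Sh]. Theorems 1 and 2 are deduced in Section~3.

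\section{Covering by generators}

For a progressive $A$ let $J_{<\chi}[A]=\{Z\subseteq A\mid \pcf(Z)\subseteq\chi\}$. The operation $\pcf$ is monotone and preserves finite unions. Also $A\subseteq\pcf(A)$ and $\min\pcf(A)=\min A$. We shall use the following theorems of Shelah [Sh], [Sh4]. Proofs can be found in [Ab-Ma].

\begin{itemize}
\item[(P1)] If $A\neq\emptyset$, then $\pcf(A)$ has a largest element $\chi$, and $\tcf(\prod A/J_{<\chi}[A])=\chi$.
\item[(P2)] If $B\subseteq\pcf(A)$ is progressive, then $\pcf(B)\subseteq\pcf(A)$.
\item[(P3)] (Localization) If $B\subseteq\pcf(A)$ is progressive and $\chi\in\pcf(B)$, then $\chi\in\pcf(B')$ for some $B'\subseteq B$ with $|B'|\le|A|$.
\item[(P4)] Every $p\in\pcf(A)$ has a {\it generator}, i.e.\ a set $b_p\subseteq A$ which generates $J_{<p^+}[A]$ over $J_{<p}[A]$.
\item[(P5)] (Transitivity) If $|A|^+<\min A$, then the generators can be chosen so that $q\in b_p$ implies $b_q\subseteq b_p$, for all $p,q\in A$.
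\end{itemize}

Fix an infinite progressive $a$ and a cardinal $\theta\ge|a|$ with $|\pcf(a)|>\theta$. Let $\lambda$ be the supremum of the first $\theta^+$ members of $\pcf(a)$. It is a limit cardinal of cofinality $\theta^+$, so it is singular and above $\theta^{++}$. By a {\it tail} we mean a set
$$X=\pcf(a)\cap(\xi,\lambda),\qquad\text{where }\theta^{++}\le\xi<\lambda .$$
Fix a tail $X$. It has order type $\theta^+$, and $|X|^+<\min X$. By (P2), $\pcf(X)\cap\lambda=X$. Fix generators $\langle b_p\mid p\in X\rangle$ for $X$ as in (P5). Note that $p\in b_p\subseteq p+1$ and $\max\pcf(b_p)=p$.

\begin{definition}
A set $Z\subseteq X$ is {\it small} if $\pcf(Z)\subseteq\lambda$. A set $T\subseteq X$ {\it covers} $Z$ if $Z\subseteq\bigcup_{p\in T}b_p$.
\end{definition}

The small sets form an ideal which contains every $b_p$. If $Z$ is small, then $\pcf(Z)\subseteq X$, and $\pcf(Z)$ is small by (P2). By transitivity, if $T'$ covers $T$ and $T$ covers $Z$, then $T'$ covers $Z$.

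Every small $Z$ is covered by a finite set $F(Z)\subseteq\pcf(Z)$. This follows by induction on $p=\max\pcf(Z)$, since $\pcf(Z\setminus b_p)\subseteq p$. Fix such a function $F$. Thus, for infinite $\tau$, a subset of $X$ is a union of $\tau$ small sets iff it is covered by at most $\tau$ points.

\begin{definition}
\begin{enumerate}
\item For a small $Z$ set $Z^*=\bigcup\{\pcf(b_p)\mid p\in\pcf(Z)\}$.
\item For $Q\subseteq X$ let $\overline Q$ be the least superset of $Q$ such that $F(b_p\cap b_q)\subseteq\overline Q$ for all $p,q\in\overline Q$.
\item For $u\in X$ and $Q\subseteq X$ let $s(u,Q)$ be the least $p\in\overline Q$ with $u\in b_p$. It is undefined if there is no such $p$.
\end{enumerate}
\end{definition}

Clearly $\overline Q\subseteq X$ and $|\overline Q|\le|Q|+\aleph_0$. Also $Z_0\subseteq Z_1$ implies $Z_0^*\subseteq Z_1^*$.

\begin{lemma}\label{star}
If $Z$ is small, then so is $Z^*$.
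\end{lemma}

\noindent{\bf Proof.} Let $K=F(\pcf(Z))$. Each $p\in\pcf(Z)$ belongs to $b_k$ for some $k\in K$, and then $b_p\subseteq b_k$. Hence $Z^*\subseteq\bigcup_{k\in K}\pcf(b_k)$, which is a finite union of small sets. \hfill$\square$

\medskip
The next lemma finds a point of $Z^*$ from one point of $Z$ and an arbitrary superset of $F(Z)$. The set $Z$ itself need not be known.

\begin{lemma}\label{point}
Let $Z$ be small, $u\in Z$ and $F(Z)\subseteq Q\subseteq X$. Then $s(u,Q)$ is defined, $s(u,Q)\ge u$ and $s(u,Q)\in Z^*$.
\end{lemma}

\noindent{\bf Proof.} Pick $p\in F(Z)$ with $u\in b_p$. Since $p\in\overline Q$, the point $s=s(u,Q)$ is defined. We have $s\ge u$ because $u\in b_s$. Now $u\in b_s\cap b_p$, so $u\in b_q$ for some $q\in F(b_s\cap b_p)\subseteq\overline Q$. As $q\in\pcf(b_s)$, we get $q\le s$. By the minimality of $s$ it follows that $q=s$. Hence $s\in\pcf(b_s\cap b_p)\subseteq\pcf(b_p)\subseteq Z^*$. \hfill$\square$

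\section{Localization for complete ideals}

We keep $a,\theta,\lambda$ and $X$ as in Section~1. An unbounded subset of $X$ is not a union of $\theta$ small sets, since small sets are bounded in $\lambda$. By (P3) it has a subset of size at most $|a|$ which is not small. The main point of the paper is that intermediate statements hold as well.

\begin{theorem}\label{main}
Let $\kappa>|a|$ be a cardinal such that $\kappa^{+3}\le\theta$ and
$$\cf([\theta]^{\le\kappa},\subseteq)=\cf([\theta]^{\le\kappa^+},\subseteq)=\theta .\leqno(*)$$
Then every unbounded $Y\subseteq X$ has a subset of cardinality at most $\kappa^{+3}$ which is not a union of $\kappa^+$ small sets.
\end{theorem}

\noindent{\bf Proof.} Set $\tau=\kappa^+$ and $\eta=\kappa^{+3}$, and suppose that $Y$ is a counterexample. We fix the following objects:
\begin{itemize}
\item[(a)] for every $Z\in[Y]^{\le\eta}$, a sequence $\langle Z(\eps)\mid\eps<\tau\rangle$ of small sets with union $Z$;
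\item[(b)] for every $\delta$ with $\min X<\delta<\lambda$, a function $e_\delta$ from $\theta$ onto $X\cap\delta$;
\item[(c)] a cofinal family $\mathcal R\subseteq[\theta]^{\le\tau}$ of cardinality $\theta$;
\item[(d)] a cofinal family $\mathcal W\subseteq[\eta\times\mathcal R]^{\le\kappa}$ of cardinality $\theta$.
\end{itemize}
The last two exist by $(*)$.

Let $\Omega$ be a large enough regular cardinal. Pick an increasing continuous chain $\langle M_\zeta\mid\zeta<\eta\cdot\tau\rangle$ of elementary submodels of $H(\Omega)$ of cardinality $\theta$, where $\eta\cdot\tau$ is the ordinal product. We require that $\theta+1\subseteq M_0$ and that $\langle M_{\zeta'}\mid\zeta'\le\zeta\rangle\in M_{\zeta+1}$ for every $\zeta$. We also require that $X$, $Y$, the sequence of generators, $F$ and the objects (a)--(d) belong to $M_0$. In particular $\mathcal W\subseteq M_0$. Set
$$\delta_\zeta=\sup(M_\zeta\cap\lambda)\qquad\text{and}\qquad u_\zeta=\min(Y\setminus\delta_\zeta).$$
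Since $\cf\lambda=\theta^+$, each $\delta_\zeta$ is below $\lambda$. The sequence of the $\delta_\zeta$'s is continuous, and $\delta_\zeta\le u_\zeta<\delta_{\zeta+1}$. By (P1) and elementarity,
\begin{equation}\label{bound}
\text{if $Z\in M_\zeta$ is small, then }\pcf(Z)\subseteq\delta_\zeta .
\end{equation}

We view the chain as $\tau$ consecutive blocks of length $\eta$. For $i<\tau$ and $\beta<\eta$ write $M^i_\beta$, $\delta^i_\beta$ and $u^i_\beta$ for the objects with index $\eta\cdot i+\beta$. For $\gamma\le\eta$ let
$$Z^i_\gamma=\{u^i_\beta\mid\beta<\gamma\}.$$
For $\gamma<\eta$ and $R\in\mathcal R$ let $Q^i(\gamma,R)$ be the image of $R$ under $e_{\delta^i_{\gamma+1}}$. Thus one pair $(\gamma,R)$ can be interpreted in every block.

\medskip\noindent
{\bf Step 1}\quad {\it Pairs which work in all the blocks.}

Let $\gamma<\eta$ have cofinality $\kappa^{++}$. For $i,\eps<\tau$ the set $Z^i_\gamma(\eps)$ is small and belongs to $M^i_{\gamma+1}$. By (\ref{bound}), its pcf is contained in $X\cap\delta^i_{\gamma+1}$. So for all $i,\eps,\eps'<\tau$ the finite set $F(Z^i_\gamma(\eps)\cap Z^i_\eta(\eps'))$ is contained in the range of $e_{\delta^i_{\gamma+1}}$. There are only $\tau$ such triples. Hence we can choose $R_\gamma\in\mathcal R$ with
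\begin{equation}\label{cover}
F\bigl(Z^i_\gamma(\eps)\cap Z^i_\eta(\eps')\bigr)\subseteq Q^i(\gamma,R_\gamma)\qquad\text{for all }i,\eps,\eps'<\tau .
\end{equation}
Each set $\overline{Q^i(\gamma,R_\gamma)}$ has cardinality at most $\tau<\cf\gamma$, and $\delta^i_\gamma=\sup_{\beta<\gamma}\delta^i_\beta$. So there is $h(\gamma)<\gamma$ such that
\begin{equation}\label{press}
\overline{Q^i(\gamma,R_\gamma)}\cap\delta^i_\gamma\subseteq\delta^i_{h(\gamma)}\qquad\text{for all }i<\tau .
\end{equation}
By Fodor's lemma, $h$ has a constant value $\alpha$ on a stationary subset of $\eta$. Let $S$ consist of the first $|a|^+$ members of this set, and let $\gamma^*=\sup S$. Then $|S|\le\kappa$, $\gamma^*<\eta$ and $\cf\gamma^*=|a|^+$.

For $i<\tau$ let $\eps_i$ be least such that $u^i_\alpha\in Z^i_\eta(\eps_i)$. Set
$$E^i=\bigl(Z^i_\eta(\eps_i)\bigr)^*\qquad\text{and}\qquad s^i(\gamma,R)=s\bigl(u^i_\alpha,Q^i(\gamma,R)\bigr).$$
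By Lemma \ref{star}, $E^i$ is small. Call a pair $(\gamma,R)\in\eta\times\mathcal R$ {\it $i$-good} if $s^i(\gamma,R)$ is defined, belongs to $E^i$ and is at least $\delta^i_\gamma$.

We claim that $(\gamma,R_\gamma)$ is $i$-good for all $\gamma\in S$ and $i<\tau$. Since $\alpha<\gamma$, there is $\eps$ such that $u^i_\alpha$ belongs to $Z=Z^i_\gamma(\eps)\cap Z^i_\eta(\eps_i)$. By (\ref{cover}) and Lemma \ref{point}, the point $s=s^i(\gamma,R_\gamma)$ is defined, $s\in Z^*\subseteq E^i$ and $s\ge u^i_\alpha\ge\delta^i_\alpha$. But $s\in\overline{Q^i(\gamma,R_\gamma)}$ and $h(\gamma)=\alpha$. So (\ref{press}) gives $s\ge\delta^i_\gamma$, as claimed.

\medskip\noindent
{\bf Step 2}\quad {\it A block which knows good pairs in advance.}

Pick $W\in\mathcal W$ containing all the pairs $(\gamma,R_\gamma)$ with $\gamma\in S$. Then $W\in M_0$. For $i<\tau$ let
$$G_i=\{(\gamma,R)\in W\mid (\gamma,R)\text{ is $j$-good for every }j<i\}.$$
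These are $\kappa^+$ decreasing subsets of a set of cardinality at most $\kappa$. So we can fix $i<\tau$ with $G_i=G_{i+1}$. The set $G=G_i$ has the following properties:
\begin{itemize}
\item[(i)] every member of $G$ is $i$-good;
\item[(ii)] $(\gamma,R_\gamma)\in G$ for every $\gamma\in S$;
\item[(iii)] $G\in M^i_1$.
\end{itemize}
Here (i) holds by the choice of $i$, and (ii) holds by Step 1. For (iii), note that the relation ``$(\gamma,R)$ is $j$-good'', for $j<i$, is definable from $\alpha$, $\langle M_\zeta\mid\zeta\le\eta\cdot i\rangle$ and the objects put into $M_0$. It does not mention $S$ or the sets $R_\gamma$. All these parameters belong to $M^i_1$, and so do $W$ and $i$.

\medskip\noindent
{\bf Step 3}\quad {\it Contradicting localization.}

For $\beta\le\gamma^*$ set
$$B_\beta=\{s^i(\gamma,R)\mid(\gamma,R)\in G,\ \gamma<\beta\}.$$
By (i), $B_\beta\subseteq E^i$, so $B_\beta$ is small. Let $\alpha<\beta<\gamma^*$. The definition of $B_\beta$ uses only $G$, $u^i_\alpha$, $\langle\delta^i_{\gamma+1}\mid\gamma<\beta\rangle$ and members of $M_0$. By (iii) these all belong to $M^i_{\beta+1}$. Hence $B_\beta\in M^i_{\beta+1}$, and (\ref{bound}) yields
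\begin{equation}\label{free}
\pcf(B_\beta)\subseteq\delta^i_{\beta+1}\subseteq\delta^i_{\gamma^*}.
\end{equation}

On the other hand, (i) and (ii) show that for each $\gamma\in S$ the set $B_{\gamma^*}$ has a member which is at least $\delta^i_\gamma$. So $\chi=\max\pcf(B_{\gamma^*})$ is at least $\delta^i_{\gamma^*}$. The set $B_{\gamma^*}$ is a progressive subset of $\pcf(a)$. By (P3), $\chi\in\pcf(B')$ for some $B'\subseteq B_{\gamma^*}$ with $|B'|\le|a|$. Since $\cf\gamma^*=|a|^+$, we have $B'\subseteq B_\beta$ for some $\beta$ with $\alpha<\beta<\gamma^*$. This contradicts (\ref{free}). \hfill$\square$

\section{Getting the overlaps}

We first turn the conclusion of Theorem \ref{main} into an overlap. The setting is still that of Section~1.

\begin{lemma}\label{overlap}
Let $\tau$ be an infinite cardinal with $\tau^{++}\le\theta$. Suppose that some subset of $X$ of cardinality at most $\tau^{++}$ is not a union of $\tau$ small sets. Then $\lambda$ is overlapped by some $\nu>\min X$ of cofinality $\tau^+$ or $\tau^{++}$.
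\end{lemma}

\noindent{\bf Proof.} Among the subsets of $X$ which are not covered by at most $\tau$ points, pick $B$ of the least order type. Every set covers itself, so $\sigma=|B|$ is $\tau^+$ or $\tau^{++}$. Let
$$I=\{Z\subseteq B\mid Z\text{ is covered by fewer than $\sigma$ points}\}.$$
This is a $\sigma$-complete ideal. Let us check that it is proper. Suppose that $T$ covers $B$ and $|T|<\sigma$. Then $T$ has a smaller order type than $B$, so it is covered by at most $\tau$ points. These points cover $B$ as well, which is impossible.

The ideal $I$ contains the singletons. By the choice of $B$, it also contains the proper initial segments of $B$. Hence $B$ has no last element, and $\nu=\sup B$ has cofinality $\sigma$. Since $\sigma\le\theta<\min X$ and $\cf\lambda=\theta^+$, the cardinal $\nu$ is singular and $\min X<\nu<\lambda$.

Choose $B'\subseteq B$ with $B'\notin I$ and with $\chi=\max\pcf(B')$ as small as possible. All small subsets of $B$ are in $I$, so $\chi\ge\lambda$. As $\lambda$ is singular, $\chi>\lambda$. By minimality, $J_{<\chi}[B']\subseteq I$. So (P1) gives $\tcf(\prod B'/I')=\chi$, where $I'$ is the restriction of $I$ to $B'$. Thus $\nu$ overlaps $\lambda$. \hfill$\square$

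\begin{lemma}\label{exc}
Let $\kappa>|a|$, $\kappa^{+3}\le\theta$, and assume $(*)$. Then $\kappa^{++}$ or $\kappa^{+3}$ is exceptional at $\lambda$.
\end{lemma}

\noindent{\bf Proof.} For every tail $X$ apply Theorem \ref{main} with $Y=X$, and then Lemma \ref{overlap} with $\tau=\kappa^+$. This gives unboundedly many $\nu<\lambda$ of cofinality $\kappa^{++}$ or $\kappa^{+3}$ which overlap $\lambda$. One of the two cofinalities occurs unboundedly often. \hfill$\square$

\medskip
It remains to find cardinals $\theta$ satisfying $(*)$. Write $c(\mu,\kappa)=\cf([\mu]^{\le\kappa},\subseteq)$. For infinite $\kappa\le\kappa'\le\mu$ we have the elementary relations
\begin{equation}\label{cov}
c(\kappa,\kappa)=1,\qquad c(\mu^+,\kappa)=\mu^+\cdot c(\mu,\kappa),\qquad c(\mu,\kappa)\le c(\mu,\kappa')\cdot c(\kappa',\kappa).
\end{equation}
Also $c(\mu,\kappa)\ge\mu$ when $\kappa<\mu$.

\medskip\noindent
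{\bf Proof of Theorem 1.} Take $\theta=\kappa^{+3}$. Then $(*)$ holds by (\ref{cov}), and Lemma \ref{exc} applies. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem 2.} Let $d=\{\rho^{+n}\mid 1\le n<\omega\}$ and $\theta=\max\pcf(d)$. We need three more theorems of Shelah, also proved in [Ab-Ma]:
\begin{itemize}
\item[(P6)] $\pcf(d)$ is the set of all regular cardinals in $(\rho,\theta]$;
\item[(P7)] $|\pcf(d)|\le\aleph_3$, and so $\theta<\rho^{+\omega_4}$;
\item[(P8)] if $\mu$ is singular, $\kappa<\mu$ is an infinite cardinal, and the set $A$ of regular cardinals in $(\kappa,\mu)$ has cardinality at most $\kappa$, then $c(\mu,\kappa)=\max\pcf(A)$.
\end{itemize}

Let us check that $c(\theta,\rho^{+m})=\theta$ for every $m<\omega$. By (P7), $\theta=\mu^{+j}$ for some singular $\mu\ge\rho^{+\omega}$ and some $j<\omega$. Suppose first that $m\ge4$. By (P6) and (P7), the regular cardinals in $(\rho^{+m},\mu)$ form a progressive subset of $\pcf(d)$ of cardinality at most $\aleph_3$. Then (P8) and (P2) give $c(\mu,\rho^{+m})\le\theta$, and (\ref{cov}) gives $c(\theta,\rho^{+m})=\theta$. For $m<4$ use the last relation of (\ref{cov}) with $\kappa'=\rho^{+4}$.

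Now suppose that $a$ is progressive, $|a|=\rho$ and $|\pcf(a)|>\theta$. Let $\lambda$ be the supremum of the first $\theta^+$ members of $\pcf(a)$. For every $n\ge3$, Lemma \ref{exc} applies with $\kappa=\rho^{+(n-2)}$. It shows that $\rho^{+n}$ or $\rho^{+n+1}$ is exceptional at this one $\lambda$. This contradicts the assumption of the theorem. Hence $|\pcf(a)|\le\theta<\rho^{+\omega_4}$.

Finally, a weakly inaccessible accumulation point $\chi$ of $\pcf(a)$ would be above $\rho$, and hence above $\rho^{+\omega_4}$. It would also satisfy $\chi\le|\pcf(a)|$, which is impossible. \hfill$\square$

\begin{remark}
Theorem \ref{main} gives more than a failure of (F). If $a$ is countable and $|\pcf(a)|\ge\aleph_5$, then there is a set $X$ of regular cardinals of order type $\omega_5$ with the following property. {\it Every} unbounded subset of $X$ contains a set of size at most $\aleph_4$ which is not a union of $\aleph_2$ sets with pcf below $\sup X$. We do not know whether such a set $X$ can exist. A refutation in ZFC would give $|\pcf(a)|\le\aleph_4$ for all countable $a$.
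\end{remark}

\begin{thebibliography}{Ab-Ma}
\bibitem[Ab-Ma]{AM} U. Abraham and M. Magidor, Cardinal arithmetic, in: Handbook of Set Theory, Springer, 2010, 1149--1227.
\bibitem[Gi]{Gi} M. Gitik, Wide gaps with short extenders, arXiv:math/9906185.
\bibitem[Gi1]{Gi1} M. Gitik, No bound for the first fixed point, J. Math. Logic 5 (2005), arXiv:math/0007021.
\bibitem[Gi2]{Gi2} M. Gitik, Short extenders forcings II, preprint.
\bibitem[Gi3]{Gi3} M. Gitik, Extender-based forcings with overlapping extenders and negations of the Shelah Weak Hypothesis, J. Math. Logic 20 (2020).
\bibitem[Sh]{Sh} S. Shelah, Cardinal Arithmetic, Oxford Logic Guides 29, Oxford University Press, 1994.
\bibitem[Sh1]{Sh1} S. Shelah, Advances in cardinal arithmetic, arXiv:0708.1979.
\bibitem[Sh2]{Sh2} S. Shelah, The generalized continuum hypothesis revisited, Israel J. Math. 116 (2000), arXiv:math/9809200.
\bibitem[Sh3]{Sh3} S. Shelah, On what I do not understand (and have something to say): Part I, Fund. Math. 166 (2000), arXiv:math/9906113.
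\bibitem[Sh4]{Sh4} S. Shelah, Further cardinal arithmetic, Israel J. Math. 95 (1996), 61--114.
\end{thebibliography}

\end{document}
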